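\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\code}{\mathcal{C}}
\newcommand{\rrr}{\mathfrak{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Linear-Programming Decoding of Nonbinary Codes Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The size of linear-programming (LP) decoders which operate near capacity is studied for $q$-ary orthogonal modulation with noncoherent detection over Rayleigh fading. It is proved that if the gap to capacity and the codeword error rate are both at most $\eps$, and $q$ is large relative to $1/\eps$, then the linear program has at least $n\,q^{\Omega(1/\sqrt{\eps})}$ inequalities. The bound holds for every block length $n$, for every code, linear or not, and for every relaxation, with any number of auxiliary variables. Hence no LP decoder of size $n\cdot\mathrm{poly}(q)$ achieves capacity on this family of channels. In particular, the standard LP decoder for linear codes over rings loses a constant fraction of the capacity for all low-density parity-check codes and all Reed--Solomon codes. It is also shown that $n\,q^{O(\eps^{-1}\log(1/\eps))}$ inequalities suffice for some codes, so that the optimal exponent is determined up to a polynomial.

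\textbf{Keywords:} Linear-programming decoding, channel capacity, extended formulations, pseudocodewords, coded modulation.
\end{abstract}

\section{Introduction}

\emph{Linear-programming} (LP) decoding~\cite{FWK} replaces the search for the most likely codeword by optimization over a polytope which contains the code. Its distinctive feature is the \emph{maximum-likelihood (ML) certificate}: a codeword returned by the decoder is always the most likely one. Flanagan, Skachek, Byrne and Greferath~\cite{FSBG} extended the method to linear codes over a ring with $q$ elements, mapped directly to $q$-ary modulation signals. They also showed that auxiliary variables reduce the size of their linear program to a polynomial in $q$ and the block length $n$.

A basic question is whether a small linear program can decode up to capacity. For a fixed binary-input channel and a fixed gap to capacity, Feldman and Stein~\cite{FS} showed that size linear in $n$ suffices, with a constant factor which grows rapidly as the gap shrinks. The known negative results concern particular codes or particular polytopes. They include threshold bounds for regular low-density parity-check (LDPC) codes~\cite{VK}, the effect of spatial coupling~\cite{BGU} and of redundant checks~\cite{BA}, and the presence of pseudocodewords in every good binary linear code~\cite{Kashyap}. The closest to the present work is that of Ghazi and Lee~\cite{GL}, who proved that the Sherali--Adams and Lasserre hierarchies do little to help random regular LDPC codes. These results leave open the possibility that a better code, together with a better polytope, reaches capacity at small cost.

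Lower bounds for \emph{all} linear programs belong to the theory of extended formulations~\cite{Yannakakis}. Strong bounds are known for many polytopes and constraint satisfaction problems~\cite{FMPTW,Rothvoss,CLRS,KMR,BCR}, and there has been recent progress for semidefinite programs as well~\cite{KL,BI}. In coding there is an additional difficulty. The designer chooses the code as well as the linear program, so a lower bound may use nothing about the code except that it performs well.

In this work, we prove a bound of this kind. The channel is $q$-ary orthogonal modulation with noncoherent detection over Rayleigh fading~\cite{Stark}, at a fixed signal-to-noise ratio per coded bit. We show that every LP decoder within $\eps$ of capacity has at least $n\,q^{c/\sqrt{\eps}}$ inequalities, for a constant $c>0$. We are not aware of an earlier superpolynomial bound for near-capacity LP decoding which applies to all codes and all relaxations. The obstacle is specific to this type of decoder. When $q$ is a power of two, the chain rule splits the channel into $\log_2q$ binary symmetric-output channels, and polar codes on these reach gap $\eps$ in time polynomial in $q$ and $1/\eps$~\cite{GX}.

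The result is a large-alphabet result: it requires $\eps$ to be at least of order $\ln\ln q/\ln q$. It does not settle the behavior as $\eps\to0$ on a fixed channel such as the binary symmetric channel.

The idea of the proof is as follows. The received signal energy fluctuates from symbol to symbol by an amount of order $\ln q$. We replace the energies by a constant slightly below their mean, and take the posterior distribution for this equalized channel. It gives a point of the polytope which is only slightly worse than the transmitted codeword. We then move this point toward symbols whose received energy happens to be high. An inequality can obstruct the move only if it is tied to many symbols at once. If there are $nq^t$ inequalities, then naming one of them costs about $t\ln q$ nats, whereas the total energy of $m^2$ symbols fluctuates by about $m\ln q$. For $m\gg t$, therefore, inequalities tied to $m^2$ symbols make the channel output redundant, and this is impossible near capacity.

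Several of the tools are known. The splitting of a constraint into a few heavy coordinates and a light remainder comes from~\cite{CLRS,KMR}, and conditioning on random coordinates comes from~\cite{Montanari,RT}. We also use the entropy method of discrepancy theory~\cite{Beck,Spencer} and a density-restoring step in the manner of~\cite{GLMWZ}. The comparison of a fixed cost with square-root fluctuations is analogous to the Imry--Ma argument~\cite{IM}.

Section~\ref{sec:general} describes the channel. General LP decoders are defined in Section~\ref{sec:lp}, where the main theorem is stated. Section~\ref{sec:codes} derives properties of codes near capacity, and Section~\ref{sec:constraints} applies them to the constraints of the linear program. The pseudocodeword which proves the theorem is constructed in Section~\ref{sec:pcw}. An upper bound is given in Section~\ref{sec:trellis}, and open problems in Section~\ref{sec:future}. Two auxiliary lemmas are proved in the Appendix.

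\section{General Settings}
\label{sec:general}

Let $\rrr$ be an alphabet with $q\ge16$ elements, and let $\Lambda=\ln q$. A \emph{code} is any nonempty set $\code\subseteq\rrr^n$, and its \emph{rate} is $R(\code)=n^{-1}\log_q|\code|$. All codewords are equally likely. Rates and capacities are measured in $q$-ary symbols, and entropies in nats. We write $x_T=(x_i)_{i\in T}$.

Fix $\gamma>0$. Each input symbol selects one of $q$ orthogonal waveforms. The waveform is multiplied by a complex Gaussian gain, which is independent from symbol to symbol and unknown at both ends, and white Gaussian noise is added. The receiver measures the energy $y(a)$ along each waveform $a\in\rrr$. At signal-to-noise ratio $\gamma\Lambda$, given the input $x$, the $y(a)$ are independent exponential variables, with mean $1+\gamma\Lambda$ for $a=x$ and mean $1$ otherwise.

Let $P_0$ be the law of $q$ independent exponential variables of mean $1$. The channel has density
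\[
W(y|x)=(1-\beta)\,e^{\beta y(x)},\qquad \beta=\frac{\gamma\Lambda}{1+\gamma\Lambda},
\]
with respect to $P_0$. Thus ML decoding maximizes $\sum_i y_i(x_i)$ over $x\in\code$.

For input $X$ and output $Y$, we call $Z=\beta Y(X)/\Lambda$ the \emph{level} of the transmission. It is exponential with mean $\gamma$, and independent of $X$. The following positive constants depend only on $\gamma$:
\begin{gather*}
p=\Pr(Z<1),\qquad \bar z=\E[Z\mid Z<1],\qquad p_0=\Pr(Z>\bar z\mid Z<1),\\
h=\E[Z\mid \bar z<Z<1]-\bar z,\qquad \Gamma=\E\min(Z,1)=1-p+p\bar z .
\end{gather*}
Denote the capacity of the channel by $C_q$.

\begin{proposition}\label{prop:cap}
We have $\Gamma\Lambda-\ln(2+\gamma\Lambda)\le C_q\Lambda\le\Gamma\Lambda+\ln2$.
\end{proposition}

\begin{IEEEproof}
By symmetry the uniform input is optimal. Its information density is
\[
\iota=-\ln\big(q^{-1}+Se^{-\Lambda Z}\big),\qquad S=q^{-1}\sum_{a\ne X}e^{\beta Y(a)} .
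\]
Since $S\ge1/2$,
\[
\Lambda\min(Z,1)-\ln(1+S)\le\iota\le\Lambda\min(Z,1)+\ln2 .
\]
Take expectations, using Jensen's inequality and $\E S\le1+\gamma\Lambda$.
\end{IEEEproof}

\section{General Linear-Programming Decoders}
\label{sec:lp}

For $x\in\rrr^n$, let $\Xi(x)\in\{0,1\}^{nq}$ be the vector whose coordinate $(i,a)$ equals $1$ if and only if $x_i=a$. For a received word $y$ and $f\in\mathbb{R}^{nq}$, write $\langle y,f\rangle=\sum_{i,a}y_i(a)f_i(a)$.

\begin{definition}
An \emph{LP decoder of size $r$} for $\code$ is a polyhedron $\cP$ in variables $(f,w)$, described by $r$ inequalities and any number of equations, such that for every $x\in\code$ there is a $w$ with $(\Xi(x),w)\in\cP$. Let $\bar\cP$ be the projection of $\cP$ onto $f$. Decoding is \emph{correct} if the transmitted codeword gives the unique maximizer of $\langle y,f\rangle$ over $\bar\cP$. Otherwise there is a \emph{codeword error}.
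\end{definition}

No assumption is made about the number of auxiliary variables $w$, the coefficients, or the effort needed to find $\cP$.

\begin{example}\label{ex:ring}
Let $\code$ be a linear code over a ring $\rrr$, with a parity-check matrix having $N$ nonzero entries. Up to an affine change of coordinates, the decoder of~\cite{FSBG} has the above form. Its cascaded representation~\cite[Section IX]{FSBG} has the same projection and uses fewer than $d$ checks of degree three for each check of degree $d>3$. A check of degree at most three needs at most $q^3$ nonnegative weights. So the decoder can be realized with size at most $Nq^3+nq$.
\end{example}

The main result is the following.

\begin{theorem}\label{thm:main}
There are constants $c,K,\eps_0>0$, depending only on $\gamma$, with the following property. Let
\[
K\,\frac{\ln\ln q}{\ln q}\le\eps\le\eps_0 .
\]
Let $\code$ be a code of any length $n$ with $R(\code)\ge C_q-\eps$. Then every LP decoder for $\code$ with codeword error rate at most $\eps$ has size at least $n\,q^{c/\sqrt\eps}$.
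\end{theorem}

\begin{corollary}\label{cor:poly}
Let $t\ge1$ and $\eps_t=\min\{\eps_0,\,c^2/(2t^2)\}$, and let $q$ be large enough in terms of $t$ and $\gamma$. For every $n$, an LP decoder of size at most $nq^t$ has either gap to capacity or codeword error rate greater than $\eps_t$.
\end{corollary}

By Example~\ref{ex:ring}, the corollary applies to the decoder of~\cite{FSBG} whenever $N/n$ is bounded by a fixed polynomial in $q$. This covers LDPC codes of every length, and every linear code whose length and number of checks are polynomial in $q$, including Reed--Solomon codes. When $n$ is polynomial in $q$, the corollary excludes all linear programs of size polynomial in $n$ and $q$.

We shall construct points of $\bar\cP$ as signed combinations of codewords. Fix a point $(\Xi(x),w(x))\in\cP$ for every $x\in\code$, and let $b_k(x)\ge0$ be the slack of the $k$-th inequality at this point.

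\begin{lemma}\label{lem:signed}
Let $\sigma:\code\to\mathbb{R}$ satisfy $\sum_x\sigma(x)=1$ and $\sum_x\sigma(x)b_k(x)\ge0$ for all $k$. Then $\sum_x\sigma(x)\Xi(x)\in\bar\cP$.
\end{lemma}

\begin{IEEEproof}
The point $\sum_x\sigma(x)(\Xi(x),w(x))$ is an affine combination of points of $\cP$, so it satisfies the equations. Its slacks are the given sums.
\end{IEEEproof}

We now fix the assumptions for Sections~\ref{sec:codes}--\ref{sec:pcw}. By Proposition~\ref{prop:cap}, after replacing $\eps$ by $2\eps$ we may assume that
\begin{equation}\label{eq:assume}
R(\code)\ge\Gamma-\eps,\qquad \Pr(\text{codeword error})\le\eps,\qquad \eps\Lambda\ge5 .
\end{equation}
We add to $\cP$ the constraints $f_i(a)\ge0$ and $\sum_af_i(a)=1$. This adds $nq$ inequalities and cannot increase the error rate. Put
\begin{equation}\label{eq:params}
s=K_1\eps,\quad \kappa=\bar z-s,\quad m=\lfloor c_1/\sqrt\eps\rfloor,\quad t=hm/4,\quad \delta=q^{-h/24},\quad L=2t\Lambda+4 .
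\end{equation}
The constants $K_1$ and $c_1\le1$ will be chosen in that order, depending only on $\gamma$, and then $\eps_0$ is taken small enough. In particular, $m$ and $q$ are large, $\kappa>0$, $sm\le1/2$, $t\le\sqrt\Lambda$ and $\Lambda L\le\delta^{-1/2}$. We suppose that the enlarged system has
\begin{equation}\label{eq:small}
r\le nq^t
\end{equation}
inequalities, and seek a contradiction.

\section{Properties of Codes Near Capacity}
\label{sec:codes}

\subsection{Redundancy of the Channel Output}

Let $X$ be the transmitted codeword, $Y$ the received word, and $Z_1,\dots,Z_n$ the levels. Define the sets of \emph{strong} and \emph{weak} positions by
\[
O=\{i:Z_i\ge1\},\qquad F=\{i:Z_i<1\},
\]
and let $\cO=(O,X_O)$. Given $\cO$, the codeword $X$ has the uniform distribution $\mu$ on $\{x\in\code:x_O=X_O\}$. For $T\subseteq F$, put $\rho(T)=-\ln\mu\{x:x_T=X_T\}$. Define the \emph{redundancy}
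\[
D=\max_{T\subseteq F}\Big(\Lambda\sum_{i\in T}Z_i-\rho(T)\Big).
\]

\begin{lemma}\label{lem:red}
We have $\E D\le3\eps n\Lambda$.
\end{lemma}

\begin{IEEEproof}
By Fano's inequality and~(\ref{eq:assume}), $I(X;Y)\ge(\Gamma-2\eps)n\Lambda-\ln2$. Since $O$ is independent of $X$,
\[
I(X;Y)\le I(X;\cO)+I(X;Y\mid\cO)\le(1-p)n\Lambda+I(X;Y_F\mid\cO).
\]
Given $\cO$ and $X$, the outputs $Y_i$, $i\in F$, are independent with densities $W_1(\cdot|X_i)$, where
\[
W_1(y|a)=p^{-1}W(y|a)\,\one[\beta y(a)<\Lambda].
\]
For large $q$ we have $1-\beta\le p$, and hence $W_1(Y_i|X_i)\le e^{\Lambda Z_i}$. Consider the following probability density with respect to $P_0^F$:
\[
Q(y_F)=2^{-|F|}\sum_{T\subseteq F}\ \sum_x\mu(x)\prod_{i\in T}W_1(y_i|x_i).
\]
For every $T$ it satisfies $Q(Y_F)\ge2^{-n}e^{-\rho(T)}\prod_{i\in T}W_1(Y_i|X_i)$. Choosing the best $T$, we obtain
\[
I(X;Y_F\mid\cO)\le\E\ln\frac{\prod_{i\in F}W_1(Y_i|X_i)}{Q(Y_F)}\le n\ln2+p\bar zn\Lambda-\E D .
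\]
Since $\Gamma=1-p+p\bar z$, it follows that $\E D\le2\eps n\Lambda+2n\ln2\le3\eps n\Lambda$.
\end{IEEEproof}

\subsection{The Equalized Channel}

Given $X$ and $O$, and independently of everything else, we draw a second output $Y'=(Y'_i)_{i\in F}$. Its coordinates are independent and exponential with mean $1$, except that $\kappa\Lambda$ is added to each $Y'_i(X_i)$. Define the lists
\[
A_i=\{a:Y'_i(a)\ge\kappa\Lambda\},\qquad A=(A_i)_{i\in F}.
\]
The list $A_i$ contains $X_i$, and contains every other symbol independently with probability $q^{-\kappa}$. We write $x\in A$ if $x_i\in A_i$ for all $i\in F$. An \emph{entry} is a pair $e=(i,a)$ with $i\in F$ and $a\in A_i$, and $e\in x$ means that $x_i=a$. The following facts are immediate.

\begin{enumerate}
\item Given $(\cO,A)$, the law of $X$ is $\nu=\mu(\,\cdot\mid x\in A)$.
\item Given $(X,O,A)$, the levels $Z_i$, $i\in F$, are independent, with the law of $Z$ conditioned on $Z<1$.
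\item Given $(\cO,A)$, the excesses $Y'_i(a)-\kappa\Lambda$ of the entries are independent and exponential with mean $1$.
\item Given $\cO$, the density of $Y'$ with respect to $P_0^F$ is $\Omega=q^{\kappa|F|}\mu\{x\in A\}$. In particular, $\E\ln\Omega\ge0$.
\end{enumerate}

The next proposition says that symbols at positions of above-average level cannot be described cheaply, even when the lists are known.

\begin{proposition}\label{prop:mark}
Let $M\subseteq F$ be a random set of \emph{marked} positions such that, for all $i\in F$,
\begin{equation}\label{eq:mark}
\E[Z_i\mid X,O,M]\ge\kappa+h\,\one[i\in M].
\end{equation}
Let $\Pi$ be any random variable which is independent of $X$ given $(\cO,A)$. Then
\[
h\Lambda\,\E|M|+\E\ln\Omega\le H(M,X_M\mid\cO,A,\Pi)+4\eps n\Lambda .
\]
\end{proposition}

\begin{IEEEproof}
For $S\subseteq F$, define
\[
\Omega_S=q^{\kappa|F|}\mu\{x\in A:x_S=X_S\},\qquad D_S=\max_{S\subseteq T\subseteq F}\big(\kappa\Lambda|T|-\rho(T)\big).
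\]
A word which agrees with $X$ on exactly the positions $T\subseteq F$ lies in $A$ with probability $q^{-\kappa(|F|-|T|)}$. Therefore
\[
\E[\Omega_S\mid X,O]\le\sum_{T\supseteq S}q^{\kappa|T|}e^{-\rho(T)}\le2^ne^{D_S}.
\]
Summing over $S$ gives $\E[\Omega_Me^{-D_M}]\le4^n$, however $M$ is chosen. By Jensen's inequality,
\begin{equation}\label{eq:m1}
\E\ln\Omega_M\le\E D_M+n\ln4 .
\end{equation}
Next, $\Omega_M/\Omega=\nu\{x:x_M=X_M\}$. This is at least the conditional probability, given $(\cO,A,\Pi)$, of the value taken by the pair $(M,X_M)$. Hence
\begin{equation}\label{eq:m2}
\E\ln(\Omega/\Omega_M)\le H(M,X_M\mid\cO,A,\Pi).
\end{equation}
Finally, let $T\supseteq M$ attain the maximum in $D_M$. We may take $T$ to be a function of $(X,O,M)$, so~(\ref{eq:mark}) yields
\begin{equation}\label{eq:m3}
\E D\ge\E\Big[\Lambda\sum_{i\in T}Z_i-\rho(T)\Big]\ge\E D_M+h\Lambda\,\E|M| .
\end{equation}
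Combine~(\ref{eq:m1})--(\ref{eq:m3}) with Lemma~\ref{lem:red}, and use $\ln4\le\eps\Lambda$.
\end{IEEEproof}

\subsection{An Upper Bound on the Value of the Linear Program}

Given $\cO$, define
\[
\varphi(y_F)=\max\Big\{\sum_{i\in F}\sum_ay_i(a)f_i(a)\ :\ f\in\bar\cP,\ f_i(X_i)=1\text{ for all }i\in O\Big\}.
\]
We use the following consequence of the modified logarithmic Sobolev inequality of Bobkov and Ledoux~\cite{BL}, obtained by Herbst's argument. Let $\psi$ be a Lipschitz function of independent exponential variables of mean $1$, with $|\partial_j\psi|\le1$ and $\sum_j(\partial_j\psi)^2\le n$ almost everywhere. Then
\begin{equation}\label{eq:BL}
\ln\E\exp\big((\psi-\E\psi)/2\big)\le n .
\end{equation}
This applies to $\varphi$, because every $f_i$ is a probability vector.

\begin{proposition}\label{prop:upper}
We have $\E\varphi(Y')\le p\bar zn\Lambda+11\eps n\Lambda$.
\end{proposition}

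\begin{IEEEproof}
If decoding is correct, then $\varphi(Y_F)=\sum_{i\in F}Y_i(X_i)$. The expectation of this sum is $p\bar zn\Lambda/\beta\le p\bar zn\Lambda+n$, as $\bar z\le\gamma$. In every case,
\[
\varphi(Y_F)\le\sum_{i\in F}\max_aY_i(a)\le\frac{n\Lambda}{\beta}+\sum_i\sum_{a\ne X_i}(Y_i(a)-\Lambda)_+ ,
\]
and the double sum has expectation at most $n$. Since $\beta\ge1/2$ for large $q$,
\[
\E\varphi(Y_F)\le p\bar zn\Lambda+2\eps n\Lambda+2n .
\]
Let $Y^0$ be obtained from $Y_F$ by replacing each $Y_i(X_i)$ with a fresh exponential variable of mean $1$. Given $\cO$, it has law $P_0^F$. Also $\E\varphi(Y^0)\le\E\varphi(Y_F)+n$.

Now apply~(\ref{eq:BL}) and the variational formula for divergence, conditionally on $\cO$:
\[
\E\varphi(Y')\le\E\varphi(Y^0)+2\,\E\ln\Omega+2n .
\]
Proposition~\ref{prop:mark} with $M=\emptyset$ gives $\E\ln\Omega\le4\eps n\Lambda$. The claim follows because $5n\le\eps n\Lambda$.
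\end{IEEEproof}

\section{Properties of the Constraints}
\label{sec:constraints}

The definitions in this section are made for a fixed value of $(\cO,A)$, and $x$ ranges over the support of $\nu$. Let $u_k=\E_\nu b_k$. Inequalities with $u_k=0$ have zero slack on this support, and we disregard them. For the others, put
\[
\tilde b_k=1+b_k/u_k,\qquad \nu_k=\tfrac12\tilde b_k\,\nu,\qquad \tau_k=\big\lfloor L^{-1}\ln\tilde b_k\big\rfloor,\qquad \tau=(\tau_k)_k .
\]
Each $\nu_k$ is a probability distribution with the same support as $\nu$. Once $\tau(x)$ is given, $\tilde b_k$ varies by a factor of at most $e^L$.

An integer-valued random variable $N$ with $\E|N|\le1$ satisfies
\begin{equation}\label{eq:intent}
H(N)\le3\sqrt{\E|N|}.
\end{equation}
Indeed, write $u=\E|N|$. The geometric law maximizes entropy, so $H(|N|)\le\ln(1+u)+u\ln(1+1/u)\le2\sqrt u$, and the sign contributes at most $u\ln2$.

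By Markov's inequality, $\E_\nu\tau_k\le\sum_{j\ge1}2e^{-jL}\le3e^{-L}$. So $H(\tau_k)\le q^{-t}$ under $\nu$, and by~(\ref{eq:small}),
\begin{equation}\label{eq:tau}
H(\tau(X)\mid\cO,A)\le n .
\end{equation}

\subsection{Views and Dictionaries}

Choose $\omega$ uniformly in $[0,1/\Lambda]$. Let $\Pi$ contain each $i\in F$ independently with probability $\omega$, independently of everything else. Given functions $\xi_i(x)$, $i\in F$, the corresponding \emph{view} of $x$ is
\[
V=\big(\Pi,\ \tau(x),\ (\xi_i(x))_{i\in\Pi}\big).
\]
We write $\nu(\cdot\mid V)$ for conditional probability or expectation given the view, when $x$ has law $\nu$. The symbols $\E_\nu$ and $\E_{\nu_k}$ specify the law of $x$, and include the average over $\Pi$.

The next lemma says that, given a view, $\nu_k$ and $\nu$ have nearly the same marginals. Its proof is in the Appendix.

\begin{lemma}\label{lem:pin}
For each $i\in F$ and each value $z$ of $\xi_i$, let $E_{i,z}$ be an event determined by $V$. Put
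\[
\pi_{i,z}=\E_{\nu_k}\big[\one_{E_{i,z}}\,\one[\xi_i=z]\big],\qquad
\pi'_{i,z}=\E_{\nu_k}\big[\one_{E_{i,z}}\,\nu(\xi_i=z\mid V)\big].
\]
Then $\sum_{i,z}\big(\sqrt{\pi_{i,z}}-\sqrt{\pi'_{i,z}}\big)^2\le\Lambda L$.
\end{lemma}

An entry $e$ is \emph{light} in a view $V$ if $\nu(e\in x\mid V)\le\delta^3$. Let $V_1$ be the view with $\xi_i(x)=x_i$.

\begin{definition}
The \emph{dictionary} $\cH_k$ of the $k$-th inequality is the set of entries $e$ with
\[
\E_{\nu_k}\one[\,e\in x\text{ and }e\text{ is light in }V_1\,]>4\delta^3 .
\]
\end{definition}

Apply Lemma~\ref{lem:pin} to the events ``$e$ is light in $V_1$''. Every $e\in\cH_k$ has $\pi>4\delta^3$ and $\pi'\le\delta^3$, so it contributes more than $\delta^3$ to the sum. Hence
\begin{equation}\label{eq:dict}
|\cH_k|\le\delta^{-3}\Lambda L\le\delta^{-6}=q^{h/4}.
\end{equation}

For each $x$, choose by a fixed rule a maximal family of disjoint sets $U_1,U_2,\ldots\subseteq F$, each of size $m^2$, with the following property: for each $j$ there is an index $k_j$ such that $(i,x_i)\in\cH_{k_j}$ for all $i\in U_j$. We call these sets the \emph{groups} of $x$, and denote their union by $B(x)$. By maximality,
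\begin{equation}\label{eq:maximal}
\big|\{i\in F\setminus B(x):(i,x_i)\in\cH_k\}\big|\le m^2-1\qquad\text{for all }x\text{ and }k .
\end{equation}

Let $V_2$ be the view with $\xi_i(x)=(x_i,\one[i\in B(x)])$ and the same set $\Pi$. It determines $V_1$. An entry is \emph{usable} if it is light in both $V_1$ and $V_2$. For $e=(i,a)$, define
\[
\chi_e(x,\Pi)=\one[\,e\in x,\ i\notin B(x),\ e\text{ is usable}\,],\qquad \bar\chi_e=\E_\nu\chi_e .
\]
Note that
\begin{equation}\label{eq:chilight}
\nu(\chi_e\mid V_2)\le\delta^3,\qquad\text{and hence}\qquad\bar\chi_e\le\delta^3 .
\end{equation}

\subsection{Many Positions Are Unobstructed}

\begin{proposition}\label{prop:good}
For a suitable constant $K_1$ in~(\ref{eq:params}), we have $\E\sum_e\bar\chi_e\ge pn/2$.
\end{proposition}

\begin{IEEEproof}
Let $B'$ be the set of $i\in F$ for which $(i,X_i)$ is not usable in the views of $X$. Then
\[
\E\sum_e\bar\chi_e\ge pn-\E|B(X)|-\E|B'| .
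\]
We bound the last two terms using Proposition~\ref{prop:mark}. We condition on $(X,O,A,\Pi)$, which fixes the groups and $B'$, and leaves the levels on $F$ independent. Call $i\in F$ \emph{high} if $Z_i>\bar z$. A position is high with probability $p_0$, and a high position has mean level $\bar z+h$.

\emph{1) The groups.} Treat the groups of $X$ independently. If a group has at least $p_0m^2+m$ high positions, then with probability $sm$ we mark a uniformly random set of $m$ of its high positions. Otherwise we mark nothing in it. To verify~(\ref{eq:mark}), we consider four cases.
\begin{itemize}
\item A position outside the groups has mean level $\bar z\ge\kappa$.
\item A marked position has mean level $\bar z+h$.
\item Consider an unmarked position in a marked group with $N$ high positions. Given $N$ and the marks, it is high with probability $(N-m)/(m^2-m)\ge p_0$. So its mean level is at least $\bar z$.
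\item Let $\bar Z$ be the average level in a group. Its standard deviation is at most $1/(2m)$. By symmetry, for $i$ in the group,
\[
\E\big[(Z_i-\bar z)\one_{\text{group marked}}\big]\le sm\,\E|\bar Z-\bar z|\le s/2 .
\]
The group is unmarked with probability at least $1/2$. Given this event, the mean of $Z_i$ is therefore at least $\bar z-s=\kappa$.
\end{itemize}
By the central limit theorem, for large $m$ a group has at least $p_0m^2+m$ high positions with probability at least some $p_1=p_1(\gamma)>0$. Thus $\E|M|\ge p_1s\,\E|B(X)|$.

We now describe $(M,X_M)$ given $(\cO,A)$. A marked group $U_j$ is recorded as a pair, consisting of the index $k_j$ and the $m$ entries $(i,X_i)\in\cH_{k_j}$ at its marked positions. By~(\ref{eq:small}) and~(\ref{eq:dict}), the number of possible pairs is at most $rq^{hm/4}\le nq^{hm/2}$. If $J$ groups are marked, then $|M|=Jm$, and the number of possible sets of $J$ pairs is at most
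\[
(nq^{hm/2})^J/J!\le e^n\,q^{h|M|/2}.
\]
Since $0\le J\le n$, we get $H(M,X_M\mid\cO,A,\Pi)\le\frac h2\Lambda\,\E|M|+2n$. Proposition~\ref{prop:mark} now gives $\E|M|\le10\eps n/h$, so that
\[
\E|B(X)|\le\frac{10\eps n}{hp_1s}.
\]

\emph{2) The set $B'$.} This time, mark each high position of $B'$ independently with probability $s$. A marked position has mean level $\bar z+h$. An unmarked position of $B'$ has mean level
\[
\bar z-\frac{sp_0h}{1-sp_0}\ge\bar z-s ,
\]
because $p_0h\le1/2$ and $s\le1/2$. So~(\ref{eq:mark}) holds, and $\E|M|=p_0s\,\E|B'|$.

Given $(\cO,A,\Pi)$, the view $V_2$ has entropy at most $n+\E|\Pi|\ln(2q)\le2n$, by~(\ref{eq:tau}). The set $M$ has entropy at most $n\ln2$. Given $V_2$, each position has at most $2\delta^{-3}=2q^{h/8}$ entries which are not usable. Therefore
\[
H(M,X_M\mid\cO,A,\Pi)\le\tfrac h8\Lambda\,\E|M|+4n .
\]
Again Proposition~\ref{prop:mark} gives $\E|M|\le10\eps n/h$, so that $\E|B'|\le10\eps n/(hp_0s)$.

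With $K_1=40/(hp\min\{p_0,p_1\})$, both $\E|B(X)|$ and $\E|B'|$ are at most $pn/4$.
\end{IEEEproof}

\section{Construction of a Pseudocodeword}
\label{sec:pcw}

We continue to fix $(\cO,A)$. Let $\theta=1/(4m^2+2)$. For a real vector $v=(v_e)$ indexed by the entries, define
\begin{equation}\label{eq:sigma}
\sigma_v(x)=\nu(x)\Big(1+\theta\sum_ev_e\,\E_\Pi\big[\chi_e-\nu(\chi_e\mid V_2)\big]\Big).
\end{equation}
This is a signed measure of total mass $1$ on the support of $\nu$. Since $\chi_e-\nu(\chi_e\mid V_2)$ has mean zero under $\nu$, we have
\begin{equation}\label{eq:slack}
\sum_x\sigma_v(x)b_k(x)=u_k\big(1+2\theta\langle v,d_k\rangle\big),\qquad
d_k(e)=\E_{\nu_k}\big[\chi_e-\nu(\chi_e\mid V_2)\big].
\end{equation}
Among the inequalities is the constraint $f_i(a)\ge0$ for each entry $e=(i,a)$. Its slack is $\one[e\in x]$, and we call it the \emph{sign constraint} of $e$.

\begin{lemma}\label{lem:split}
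Every $d_k$ can be written as $d_k^\sharp+d_k^\flat$, where
\[
d_k^\sharp\ge0,\qquad\|d_k^\sharp\|_1\le m^2,\qquad\|d_k^\flat\|_2^2\le9\delta^3\Lambda L .
\]
Moreover, if $k$ is the sign constraint of $e$, then $2u_kd_k^\sharp(e)\ge(1-\delta^3)\bar\chi_e$.
\end{lemma}

\begin{IEEEproof}
Write $d_k(e)=\pi_e-\pi'_e$, where $\pi_e=\E_{\nu_k}\chi_e$ and $\pi'_e=\E_{\nu_k}\nu(\chi_e\mid V_2)$. Let $d_k^\sharp$ equal the positive part of $d_k$ on $\cH_k$, and also at $e$ if $k$ is the sign constraint of $e$. Let it vanish elsewhere. By~(\ref{eq:maximal}), $\sum_{e\in\cH_k}\pi_e\le m^2-1$, and the extra entry contributes at most $1$. This bounds $\|d_k^\sharp\|_1$.

By~(\ref{eq:chilight}), $\pi'_e\le\delta^3$ for all $e$. If $d_k^\flat(e)\ne0$, then either $\pi_e<\pi'_e$ or $e\notin\cH_k$. In both cases $\pi_e\le4\delta^3$, since a usable entry is light in $V_1$. Hence
\[
d_k^\flat(e)^2\le9\delta^3\big(\sqrt{\pi_e}-\sqrt{\pi'_e}\big)^2 .
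\]
Now sum over $e$. We apply Lemma~\ref{lem:pin} to the view $V_2$, where $e=(i,a)$ corresponds to the value $z=(a,0)$ and to the event that $e$ is usable.

Finally, if $k$ is the sign constraint of $e$, then $\chi_e\one[e\in x]=\chi_e$ gives
\[
2u_kd_k(e)=\E_\nu\big[\chi_e-\nu(e\in x\mid V_2)\,\nu(\chi_e\mid V_2)\big]\ge(1-\delta^3)\bar\chi_e .
\]
The last step holds because $\nu(\chi_e\mid V_2)$ vanishes unless $e$ is light in $V_2$.
\end{IEEEproof}

For $e=(i,a)$, let $g_e=\one[Y'_i(a)\ge\kappa\Lambda+\ln(1/\delta)]$. Given $(\cO,A)$, these are independent Bernoulli variables with mean $\delta$. The natural choice in~(\ref{eq:sigma}) is $v_e=g_e/\delta-1$, but for very large $n$ it may violate a few inequalities. The following lemma, proved in the Appendix, corrects it.

\begin{lemma}\label{lem:round}
There are a vector $v$, depending on $g=(g_e)$, and numbers $\eta_e\ge0$ with $\sum_e\eta_e\le3n/\delta$, such that:
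\begin{enumerate}
\item $v_e\ge-2$ for all $e$;
\item $|\langle v,d_k^\flat\rangle|\le1$ for all $k$;
\item $\E[g_ev_e\mid\cO,A]\ge(1-2\delta)(1-\eta_e/\delta)$ for all $e$.
\end{enumerate}
\end{lemma}

We can now prove the main result.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $v$ from Lemma~\ref{lem:round}, and let $f=\sum_x\sigma_v(x)\Xi(x)$. By Lemma~\ref{lem:split},
\[
\langle v,d_k\rangle\ge-1-2m^2+\sum_e(v_e+2)\,d_k^\sharp(e).
\]
Since $2\theta(2m^2+1)=1$, equation~(\ref{eq:slack}) yields
\begin{equation}\label{eq:feas}
\sum_x\sigma_v(x)b_k(x)\ge2\theta u_k\sum_e(v_e+2)\,d_k^\sharp(e)\ge0 .
\end{equation}
By Lemma~\ref{lem:signed}, $f\in\bar\cP$. As $\sigma_v$ vanishes outside the support of $\nu$, we have $f_i(X_i)=1$ for $i\in O$, and $f_i$ is a probability vector supported on $A_i$ for $i\in F$.

For $e=(i,a)$, write $f(e)=f_i(a)$. Applying~(\ref{eq:feas}) to the sign constraint of $e$ gives
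\[
f(e)\ge\theta(1-\delta^3)\,v_e\,\bar\chi_e .
\]
If that constraint has $u_k=0$, then both sides are zero. By the definition of $g$,
\[
\varphi(Y')\ge\kappa\Lambda|F|+\ln(1/\delta)\sum_eg_ef(e).
\]
Take expectations, and use Lemma~\ref{lem:round}, the bound $\bar\chi_e\le\delta^3$ and Proposition~\ref{prop:good}. For large $q$,
\[
\E\sum_eg_ef(e)\ge\theta(1-\delta^3)(1-2\delta)\Big(\frac{pn}2-3\delta n\Big)\ge\frac{\theta pn}3 .
\]
Since $\ln(1/\delta)=h\Lambda/24$, we obtain
\[
\E\varphi(Y')\ge p(\bar z-s)n\Lambda+\frac{hp\theta}{72}\,n\Lambda .
\]
Comparison with Proposition~\ref{prop:upper} gives $hp\theta/72\le(pK_1+11)\eps$. On the other hand, $\theta\ge1/(6m^2)\ge\eps/(6c_1^2)$. This is a contradiction if $c_1^2<hp/(432(pK_1+11))$.

Thus~(\ref{eq:small}) is false, and the original decoder has more than $nq^t-nq$ inequalities. For small $\eps$ this is at least $nq^{t-1}\ge nq^{c/\sqrt\eps}$, with a suitable $c>0$.
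\end{IEEEproof}

\section{Trellis Polytope Representation}
\label{sec:trellis}

In this section we show that an exponent polynomial in $1/\eps$ is also sufficient. The proof is Viterbi's random trellis argument~\cite{Viterbi}, combined with the flow formulation of trellis decoding~\cite{FK}. We include it in order to obtain constants which do not depend on $q$.

\begin{theorem}\label{thm:upper}
Under the conditions on $\eps$ in Theorem~\ref{thm:main}, there is a code of length $n=\lceil\eps^{-3}\rceil$ and rate at least $C_q-\eps$ which has an LP decoder of size $n\,q^{O(\eps^{-1}\ln(1/\eps))}$ and codeword error rate at most $\eps$.
\end{theorem}

\begin{IEEEproof}
Let $N=\lfloor q^{C_q-\eps/2}\rfloor$ and $R_0=\log_qN$. We may assume that $R_0\ge\Gamma/2$. Take the terminated trellis with $n$ steps, input alphabet of size $N$ and memory $d$. Label its branches independently and uniformly from $\rrr$. The unit flows on the trellis form a polytope with at most $nq^{d+1}$ inequalities, whose vertices are the paths. So they give an LP decoder which performs ML decoding.

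Let $\iota$ be the information density, and let $J=\iota/\Lambda$. Then $\E J=C_q$, $J\le1$ and $\Pr(J\le-u)\le e^{-u}$ for $u\ge0$. Taylor's theorem gives
\[
\E e^{-\lambda J}\le\exp(-\lambda C_q+9\lambda^2),\qquad0\le\lambda\le1/2 .
\]
At a given time, at most $N^{j-d}$ detours of length $j$ leave the correct path. Given the transmitted and received words, each is at least as likely as the correct segment with probability at most $e^{-\sum\iota}$, where the sum runs over the $j$ steps. Take $\lambda=\eps/36$. The probability that one of these detours is that likely is at most
\[
\E\Big[\big(N^{j-d}e^{-\sum\iota}\big)^{\lambda/\Lambda}\Big]\le\exp\big(-\lambda dR_0-j\lambda\eps/4\big).
\]
Summing over $j$ and over the starting time bounds the average message error rate by
\[
144\,n\,\eps^{-2}\exp(-\eps d\Gamma/72).
\]
This is at most $\eps/2$ for some $d=O(\eps^{-1}\ln(1/\eps))$. Fix a labelling which attains the bound, and let $\code$ be its set of words. Messages sharing a word have been counted as errors. Hence $|\code|\ge(1-\eps/2)N^{n-d}$, and the codeword error rate is at most $\eps$. Since $d/n=o(\eps)$, the rate is at least $C_q-\eps$ for small $\eps$.
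\end{IEEEproof}

\section{Future Research}
\label{sec:future}

Theorems~\ref{thm:main} and~\ref{thm:upper} place the optimal exponent between $\eps^{-1/2}$ and $\eps^{-1}\ln(1/\eps)$. We expect the upper bound to be closer to the truth. The perturbation~(\ref{eq:sigma}) is of first order, and higher-order terms may close the gap.

Proposition~\ref{prop:mark} loses a constant number of nats per symbol, which is harmless only when the alphabet is large. Whether LP decoders on the binary symmetric or Gaussian channel need size superpolynomial in $1/\eps$ therefore remains open. It would also be of interest to extend Theorem~\ref{thm:main} to semidefinite programs.

\appendix

\subsection*{Proof of Lemma~\ref{lem:pin}}

For $S\subseteq F$, let $G(S)$ be the divergence of the law of $\xi_S$ under $\nu_k(\cdot\mid\tau)$ from its law under $\nu(\cdot\mid\tau)$, averaged over $\tau$ under $\nu_k$. The ratio of these two conditional distributions is at most $e^L$, so $0\le G(S)\le L$.

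By the chain rule, $G(S\cup\{i\})-G(S)$ is the divergence between the conditional laws of $\xi_i$ given $(\tau,\xi_S)$ under $\nu_k$ and under $\nu$, averaged under $\nu_k$. In particular, $G$ is nondecreasing. If $S$ contains each position independently with probability $\omega$, then
\[
\frac{d}{d\omega}\E G(S)=\sum_i\E\big[G(S\cup\{i\})-G(S\setminus\{i\})\big]\ge\sum_i\E\big[G(S\cup\{i\})-G(S)\big].
\]
Average over $\omega\in[0,1/\Lambda]$. Since divergence dominates squared Hellinger distance, we obtain
\[
\sum_{i,z}\E_{\nu_k}\Big(\sqrt{\nu_k(\xi_i=z\mid V)}-\sqrt{\nu(\xi_i=z\mid V)}\Big)^2\le\Lambda L .
\]
Inserting the indicators of the events $E_{i,z}$ can only decrease the left side. The lemma now follows from the inequality
\[
\big(\sqrt{\E U}-\sqrt{\E U'}\big)^2\le\E\big(\sqrt U-\sqrt{U'}\big)^2,
\]
which holds for nonnegative $U$ and $U'$ by the Cauchy--Schwarz inequality.

\subsection*{Proof of Lemma~\ref{lem:round}}

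All probabilities here are conditional on $(\cO,A)$. Let
\[
\zeta_k=\delta^{-1}\sum_ed_k^\flat(e)(g_e-\delta),
\]
and let $N_k=\lfloor\zeta_k+1/2\rfloor$. By Hoeffding's inequality, Lemma~\ref{lem:split} and the bound $\Lambda L\le\delta^{-1/2}$,
\[
\Pr(|\zeta_k|\ge u)\le2\exp\Big(-\frac{2u^2}{9\delta\Lambda L}\Big)\le2\exp\big(-\tfrac29u^2q^{h/48}\big).
\]
As $t\le\sqrt\Lambda$, this gives $\E|N_k|\le q^{-2t}/9$ for large $q$. By~(\ref{eq:intent}) and~(\ref{eq:small}), the vector $N=(N_k)_k$ has entropy at most $n$.

Reveal $N$. Then, as long as some unrevealed $g_e$ equals $1$ with conditional probability greater than $2\delta$, reveal the first such $g_e$. Let $S$ be the set of entries revealed, and let $\cG$ denote all the information revealed. Define
\[
v_e=\delta^{-1}\big(g_e-\E[g_e\mid\cG]\big),\qquad \eta_e=\Pr(e\in S).
\]
If $e\in S$, then $v_e=0$. Otherwise $\E[g_e\mid\cG]\le2\delta$. This proves property~1. It also shows that $g_ev_e\ge\delta^{-1}(1-2\delta)\,g_e\one[e\notin S]$, which proves property~3.

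Next, $\langle v,d_k^\flat\rangle=\zeta_k-\E[\zeta_k\mid\cG]$. Given $\cG$, the variable $\zeta_k$ is confined to an interval of length $1$, and property~2 follows.

It remains to bound $\sum_e\eta_e=\E|S|$. The mutual information $I(N;g)\le n$ is the average divergence of the law of $g$ given $N$ from the product law. By the chain rule, it is at least the expected sum, over the revealing steps, of the divergences of $\mathrm{Bernoulli}(u)$ from $\mathrm{Bernoulli}(\delta)$. Here $u>2\delta$ is the conditional probability at that step. Each such divergence is at least
\[
u\ln(u/\delta)-u+\delta\ge(2\ln2-1)\delta\ge\delta/3 .
\]
Therefore $\E|S|\le3n/\delta$.

\begin{thebibliography}{99}

\bibitem{FWK} J. Feldman, M. J. Wainwright, and D. R. Karger, ``Using linear programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{FSBG} M. F. Flanagan, V. Skachek, E. Byrne, and M. Greferath, ``Linear-programming decoding of nonbinary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009; arXiv:0804.4384.

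\bibitem{FS} J. Feldman and C. Stein, ``LP decoding achieves capacity,'' \emph{Proc. SODA}, 2005.

\bibitem{VK} P. O. Vontobel and R. Koetter, ``Bounds on the threshold of linear programming decoding,'' arXiv:cs/0602087, 2006.

\bibitem{BGU} L. Bazzi, B. Ghazi, and R. Urbanke, ``Linear programming decoding of spatially coupled codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{BA} L. Bazzi and H. Audah, ``Impact of redundant checks on the LP decoding thresholds of LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{Kashyap} N. Kashyap, ``A decomposition theory for binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{GL} B. Ghazi and E. Lee, ``LP/SDP hierarchy lower bounds for decoding random LDPC codes,'' arXiv:1410.4241, 2014.

\bibitem{Yannakakis} M. Yannakakis, ``Expressing combinatorial optimization problems by linear programs,'' \emph{J. Comput. Syst. Sci.}, vol.~43, 1991.

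\bibitem{FMPTW} S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary, and R. de Wolf, ``Exponential lower bounds for polytopes in combinatorial optimization,'' arXiv:1111.0837, 2011.

\bibitem{Rothvoss} T. Rothvoss, ``The matching polytope has exponential extension complexity,'' arXiv:1311.2369, 2013.

\bibitem{CLRS} S. O. Chan, J. R. Lee, P. Raghavendra, and D. Steurer, ``Approximate constraint satisfaction requires large LP relaxations,'' \emph{Proc. FOCS}, 2013.

\bibitem{KMR} P. K. Kothari, R. Meka, and P. Raghavendra, ``Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs,'' \emph{Proc. STOC}, 2017.

\bibitem{BCR} J. Brown-Cohen and P. Raghavendra, ``Extended formulation lower bounds for refuting random CSPs,'' arXiv:1911.02911, 2019.

\bibitem{KL} P. K. Kothari and A. D. Lin, ``Exponential lower bounds on semidefinite programming relaxations for CSPs,'' arXiv:2612.02300, 2026.

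\bibitem{BI} ``Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence,'' arXiv:2612.35578, 2026.

\bibitem{Stark} W. E. Stark, ``Capacity and cutoff rate of noncoherent FSK with nonselective Rician fading,'' \emph{IEEE Trans. Commun.}, vol.~33, 1985.

\bibitem{GX} V. Guruswami and P. Xia, ``Polar codes: speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{Montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.

\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' \emph{Proc. SODA}, 2012.

\bibitem{Beck} J. Beck, ``Roth's estimate of the discrepancy of integer sequences is nearly sharp,'' \emph{Combinatorica}, vol.~1, 1981.

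\bibitem{Spencer} J. Spencer, ``Six standard deviations suffice,'' \emph{Trans. Amer. Math. Soc.}, vol.~289, 1985.

\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, and D. Zuckerman, ``Rectangles are nonnegative juntas,'' \emph{SIAM J. Comput.}, vol.~45, 2016.

\bibitem{IM} Y. Imry and S.-k. Ma, ``Random-field instability of the ordered state of continuous symmetry,'' \emph{Phys. Rev. Lett.}, vol.~35, 1975.

\bibitem{BL} S. Bobkov and M. Ledoux, ``Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution,'' \emph{Probab. Theory Relat. Fields}, vol.~107, pp.~383--400, 1997.

\bibitem{Viterbi} A. J. Viterbi, ``Error bounds for convolutional codes and an asymptotically optimum decoding algorithm,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, 1967.

\bibitem{FK} J. Feldman and D. R. Karger, ``Decoding turbo-like codes via linear programming,'' \emph{Proc. FOCS}, 2002.

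\end{thebibliography}
\end{document}
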